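\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\pD}{\overline{\Delta}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
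\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\REnd}{\mathbb{R}End}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}

\begin{document}
\title{Dlab--Ringel standardization without finite total dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi and Tsukamoto attach a derived standardly stratified algebra to a higher standardizable set whose graded Hom spaces have finite total dimension. We determine exactly which higher standardizable sets come from derived standardly stratified algebras, and obtain a bijection with all basic algebras of this kind, proper or not. We then treat sets with extensions in infinitely many positive degrees, where no silting object is available. Hom-finite exceptional sequences with bounded negative extensions are classified by locally finite dg algebras whose opposites are derived quasi-hereditary, and this extends to quasi-exceptional sequences of finite type. Up to direct summands, boundedness on one side suffices, with no restriction on dimensions. Three examples show that the remaining hypotheses cannot be omitted.
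\end{abstract}

\maketitle

\section{Introduction}

The standardization theorem of Dlab and Ringel \cite{DR92} recognizes the standard modules of a quasi-hereditary algebra from their morphisms and first extensions. There are versions for standardly stratified algebras \cite{ES03} and for proper standard modules \cite{MPV11,AT24}. Adachi and Tsukamoto \cite{AT26} recently gave a version which retains all extension groups and produces a dg algebra; for exceptional sequences, see also \cite[Appendix A]{CC26}. They assume that the extension groups have finite total dimension. This rules out every non-proper algebra, and it can fail for an exceptional pair of simple modules over a finite-dimensional algebra (Example \ref{ex:simples}).

Our purpose is to carry out standardization without this assumption. Let $\T$ be an algebraic triangulated category over a field $\kk$, and write $\Hom^{r}(X,Y):=\Hom(X,Y[r])$. A family $\Theta=(\Theta(1),\dots,\Theta(n))$ in $\T$ is a \emph{higher standardizable set} \cite{AT26} if
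\begin{enumerate}
\item[(S1)] every $\End(\Theta(i))$ is local;
\item[(S2)] $\Hom^{r}(\Theta(i),\Theta(i))=0$ whenever $r>0$;
\item[(S3)] $\Hom^{r}(\Theta(i),\Theta(j))=0$ whenever $i>j$.
\end{enumerate}
It is an \emph{exceptional sequence} if each $\bigoplus_{r}\Hom^{r}(\Theta(i),\Theta(i))$ is a division algebra in degree zero. We call a family \emph{Hom-finite} if each $\Hom^{r}(\Theta(i),\Theta(j))$ is finite-dimensional, and \emph{bounded above} (respectively, \emph{below}) if these spaces vanish for $r\gg0$ (respectively, $r\ll0$). The condition (HF) of \cite{AT26} is the conjunction of these three properties.

\begin{definition}
Let $A$ be a connective dg algebra and $\PP=(P(1),\dots,P(n))$ a family with $\add\bigoplus_{i}P(i)=\add A$. Put $Q_{i}:=\bigoplus_{j>i}P(j)$. The \emph{derived standard module} $\Delta(i)$ is defined by the unique triangle
\[
K(i)\to P(i)\to\Delta(i)\to K(i)[1]
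\]
with $K(i)\in\Loc(Q_{i})$ and $\RHom(Q_{i},\Delta(i))=0$.
\begin{enumerate}
\item $A$ is \emph{derived standardly stratified} if, for each $i$, the algebra $\End(\Delta(i))$ is local and $K(i)$ lies in the extension closure of the $\Delta(j)[r]$ with $j>i$ and $r\geq0$. It is \emph{derived quasi-hereditary} if in addition $\Delta$ is an exceptional sequence.
\item $A$ is \emph{basic} if $A\cong\bigoplus_{i}P(i)$ and the $P(i)$ are pairwise non-isomorphic with local endomorphism algebras.
\item $A$ \emph{realizes} $\Theta$ if some fully faithful triangle functor $\thick(\Theta)\to\D(A)$ sends each $\Theta(i)$ to $\Delta(i)$.
\end{enumerate}
\end{definition}

Part (1) agrees with the original definition by \cite[Proposition 3.12]{AT26}. In these terms, \cite[Theorem 1.2]{AT26} says that a higher standardizable set with (HF) is realized by a proper derived standardly stratified algebra, and that all basic proper ones occur.

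Our first result replaces (HF) by a necessary and sufficient condition and removes properness. Let $\F^{\geq0}(\Theta)$ be the extension closure of the $\Theta(i)[r]$ with $r\geq0$.

\begin{theorem}[Theorem \ref{thm:exact} and Corollary \ref{cor:noeth}]\label{intro:exact}
A higher standardizable set $\Theta$ is realized by a derived standardly stratified algebra if and only if
\begin{enumerate}
\item[(FP)] the functors $\Hom^{r}(\Theta(i),-)$ on $\F^{\geq0}(\Theta)$ are finitely presented for all $i$ and all $r>0$.
\end{enumerate}
The assignment $A\mapsto\Delta$ is a bijection from basic derived standardly stratified algebras to higher standardizable sets with {\rm(FP)}. A Hom-finite set satisfies {\rm(FP)} exactly when it is bounded above.
\end{theorem}

The proof refines the universal extension argument of \cite{AT26}. The link between approximations and silting objects on which it rests is known; see \cite[Proposition 3.2]{IY18}, \cite{Ta21}, and the gluing criteria for recollements in \cite{SZ18}.

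If $\Theta$ is not bounded above, then $\thick(\Theta)$ has no silting object, so this method cannot apply. Our second result standardizes such sets by leaving $\thick(\Theta)$. Call $A$ \emph{locally finite} if each $H^{r}(A)$ is finite-dimensional, and let $\D_{\fd}(A)$ consist of the dg modules with finite-dimensional total cohomology.

\begin{theorem}[Corollary \ref{cor:exc}]\label{intro:exc}
Every exceptional sequence $\Theta$ which is Hom-finite and bounded below is realized by a locally finite connective dg algebra $A$, with $\thick(\Theta)\simeq\D_{\fd}(A)$. The assignment $A\mapsto\Delta$ is a bijection from basic locally finite dg algebras $A$ with $A^{\op}$ derived quasi-hereditary to such sequences.
\end{theorem}

The hypotheses hold for \emph{every} exceptional sequence in the bounded derived category of a finite-dimensional algebra or of a projective scheme. We prove a more general statement (Theorem \ref{thm:quasi}) which allows self-extensions and reaches all basic locally finite derived standardly stratified algebras. Its proof combines Theorem \ref{intro:exact} with Koszul duality \cite{KN13,Fu24}.

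If one accepts direct summands of derived standard modules, then dimensions play no role.

\begin{theorem}[Theorem \ref{thm:summand}]\label{intro:summand}
Suppose that $\Theta$ satisfies {\rm(S2)} and {\rm(S3)} and is bounded above or bounded below. Then there are a connective dg algebra $A$ and a fully faithful triangle functor $\thick(\Theta)\to\D(A)$ sending each $\Theta(i)$ to a direct summand of $\Delta(i)$.
\end{theorem}

The derived standard modules of any basic connective dg algebra form a higher standardizable set \cite[Proposition 3.13]{AT26}. One would therefore like every higher standardizable set to be realized. This is false, for three separate reasons.

\begin{theorem}[Examples \ref{ex:phantom}--\ref{ex:pair}]\label{intro:sharp}
The following exist over every field.
\begin{enumerate}
\item A Hom-finite exceptional sequence for which the conclusion of Theorem \ref{intro:summand} fails.
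\item An exceptional pair, bounded above and below, which no connective dg algebra realizes.
\item A higher standardizable pair, Hom-finite and bounded below, which no connective dg algebra realizes.
\end{enumerate}
\end{theorem}

Thus none of the three hypotheses of Theorem \ref{intro:exc} can be dropped, and Theorem \ref{intro:summand} needs both its boundedness hypothesis and the passage to summands. We do not characterize the sets realized by arbitrary connective dg algebras.

\subsection*{Notation and convention}

Categories and functors are $\kk$-linear, and modules are right modules. We fix a dg enhancement of $\T$, in which $\RHom$ and $\REnd$ are computed. We use one letter for a finite family and for its direct sum, and put $\Hom^{*}:=\bigoplus_{r}\Hom^{r}$. The class $\X*\Y$ consists of the objects $Z$ in triangles $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$; we call $X$ the \emph{cocone} of $Z\to Y$. For a family $S$, let $\F(S)$, $\F^{\geq t}(S)$ and $\F^{\leq t}(S)$ be the extension closures of the classes $\add S(i)[r]$ with $r=0$, $r\geq t$ and $r\leq t$, respectively.

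In statements about bijections, families are taken up to quasi-equivalences between the enhancements of their thick closures which match their members. Dg algebras are taken up to quasi-isomorphisms which match the $P(i)$. The algebra $A^{\op}$ carries the family $(\RHom(P(i),A))_{i}$.

Let $A$ be connective and $Q\in\add A$. Then $\RHom(Q,-)$ identifies the localizing subcategory $\Loc(Q)$ with $\D(\REnd(Q))$, and each $X\in\D(A)$ lies in a functorial triangle
\[
\lambda_{Q}X\to X\to\pi_{Q}X\to\lambda_{Q}X[1],\qquad \lambda_{Q}X=\RHom(Q,X)\otimes^{\mathbb{L}}_{\REnd(Q)}Q,
\]
with $\RHom(Q,\pi_{Q}X)=0$ \cite{K94}. Both $\lambda_{Q}$ and $\pi_{Q}$ preserve the class $\D^{\leq0}(A)$ of dg modules without positive cohomology. Note that $\Delta(i)=\pi_{Q_{i}}P(i)$.

\section{Standardization by silting objects}

In this section, we prove Theorem \ref{intro:exact}. We assume throughout that $\Theta$ satisfies (S2) and (S3).

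\subsection{Universal extensions}

By (S3), for $i<j$ every object of $\F^{\geq t}(\Theta(i))*\F^{\geq t}(\Theta(j))$ is a split extension. Hence
\begin{equation}\label{eq:order}
\F^{\geq t}(\Theta)=\F^{\geq t}(\Theta(n))*\dots*\F^{\geq t}(\Theta(1)).
\end{equation}
Let $Q$ be presilting, that is, $\Hom^{r}(Q,Q)=0$ for $r>0$. By \cite[Proposition 2.8]{IY18}, the class $\F^{\geq t}(Q)$ is closed under direct summands, and
\begin{equation}\label{eq:IY}
\begin{gathered}
\thick(Q)=\F^{\leq t-1}(Q)*\F^{\geq t}(Q),\\
\F^{\geq t}(Q)=\add Q[t]*\F^{\geq t+1}(Q),\qquad
\F^{\leq t}(Q)=\F^{\leq t-1}(Q)*\add Q[t].
\end{gathered}
\end{equation}

\begin{definition}
(1) A \emph{standardizing triangle} is a triangle $K(i)\to P(i)\to\Theta(i)\to K(i)[1]$ with $K(i)\in\F^{\geq0}(\Theta(>i))$ and $\Hom^{r}(P(i),\Theta)=0$ for all $r>0$.

(2) Let $X\in\thick(\Theta)$, $1\leq m\leq n$ and $d>0$. Suppose that $\Hom^{r}(X,\Theta(j))$ vanishes for $j<m$, $r>0$, and also for $j=m$, $r>d$. Then the left $\End(\Theta(m))$-module $\Hom^{d}(X,\Theta(m))$ is called a \emph{leading module} of $\Theta$.
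\end{definition}

The next lemma isolates what is needed in the construction of \cite[Lemma 2.4]{AT26}.

\begin{lemma}\label{lem:construct}
If $\Theta$ is bounded above and its leading modules are finitely generated, then each $\Theta(i)$ has a standardizing triangle.
\end{lemma}
\begin{proof}
Consider morphisms $X\to\Theta(i)$ with cocone in $\F^{\geq0}(\Theta(>i))$, starting with the identity. Suppose that $\Hom^{d}(X,\Theta(m))\neq0$ for some $m$ and $d>0$. Take $m$ minimal and then $d$ maximal, which is possible since $\Theta$ is bounded above. Conditions (S2) and (S3) force $m>i$.

Generators of this leading module give a morphism $X\to\Theta(m)^{\oplus l}[d]$. Let $X'$ be its cocone. By the octahedral axiom, $X'\to\Theta(i)$ again has cocone in $\F^{\geq0}(\Theta(>i))$. For $j<m$, (S3) gives $\Hom^{*}(X',\Theta(j))\cong\Hom^{*}(X,\Theta(j))$. For $r\geq d$, consider the exact sequence
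\[
\Hom^{r-d}(\Theta(m)^{\oplus l},\Theta(m))\to\Hom^{r}(X,\Theta(m))\to\Hom^{r}(X',\Theta(m))\to0,
\]
where the last zero comes from (S2). The first map is onto, so $\Hom^{r}(X',\Theta(m))=0$. Replacing $X$ by $X'$ therefore either increases $m$, or keeps $m$ and decreases $d$. The process stops at a standardizing triangle.
\end{proof}

The category $\thick(\Theta)$ is no longer known to be Krull--Schmidt, so we extract indecomposable objects directly.

\begin{lemma}\label{lem:minimal}
Suppose that standardizing triangles are given for all $i$, and put $A:=\REnd(P)$.
\begin{enumerate}
\item $A$ is connective, and $F:=\RHom(P,-)\colon\thick(\Theta)\to\per A$ is fully faithful. It sends $\Theta(i)$ to the derived standard module $\Delta(i)$ for the family $(FP(i))_{i}$.
\item If {\rm(S1)} holds, then the triangles can be chosen with all $\End(P(i))$ local. This determines the $P(i)$ up to isomorphism. For this choice, $\F^{\geq0}(\Theta)=\F^{\geq0}(P)$, the functor $F$ is an equivalence, and $A$ is basic and derived standardly stratified.
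\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $P\in\F^{\geq0}(\Theta)$, it is presilting. Descending induction gives $\thick(Q_{i})=\thick(\Theta(>i))$ for $0\leq i\leq n$. Hence $F$ is fully faithful by d\'evissage \cite{K94}. Moreover $K(i)\in\thick(Q_{i})$ and $\Hom^{*}(Q_{i},\Theta(i))=0$, so $F\Theta(i)\cong\Delta(i)$.

(2) Assume inductively that $\End(P(j))$ is local for $j>i$, and write $Q:=Q_{i}$. Every object of $\add Q$ is then a direct sum of such $P(j)$. The standardizing triangles give $\F^{\geq0}(\Theta(>i))=\F^{\geq0}(Q)$, and this class is closed under summands. By \eqref{eq:IY}, there is a morphism $Q'\to K(i)$ with $Q'\in\add Q$ and cone in $\F^{\geq1}(Q)$. Thus $\Hom(Q,P(i))\cong\Hom(Q,K(i))$ is finitely generated over the semiperfect ring $\End(Q)$. The length of its top bounds the number of indecomposable summands of any $Q''\in\add Q$ which is a summand of $P(i)$. Take $Q''$ maximal. Since $\Hom(Q'',\Theta(i))=0$, we may split it off from both $P(i)$ and $K(i)$. We may thus assume that no $P(j)$ with $j>i$ is a summand of $P(i)$.

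Since $\Hom^{*}(K(i),\Theta(i))=0=\Hom^{1}(P(i),K(i))$, the triangle induces a surjective ring homomorphism
\begin{equation}\label{eq:surj}
\End(P(i))\to\End(\Theta(i)).
\end{equation}
An element of the kernel factors through $K(i)$, hence through $Q'$. So it is a sum of composites $vu$ with $u\colon P(i)\to P(j)$, $v\colon P(j)\to P(i)$ and $j>i$. For any $w\in\End(P(i))$, the element $uwv$ of the local ring $\End(P(j))$ is not invertible. Hence $1-uwv$ is invertible, and so is $1-wvu$. The kernel of \eqref{eq:surj} therefore lies in the radical, and $\End(P(i))$ is local. This completes the induction.

Two such choices of $P(i)$ map to each other over $\Theta(i)$. The composites lift the identity along \eqref{eq:surj}, so they are invertible. The $P(i)$ are pairwise non-isomorphic because $\Hom(P(j),\Theta(i))$ is zero for $j>i$ and nonzero for $j=i$. Finally, $\add P$ is idempotent complete, hence so is $\thick(P)$ by \cite[Theorem 2.9]{IY18}. Thus $F$ is dense, and the last assertion follows from (1).
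\end{proof}

\subsection{The exact finiteness condition}

Recall that a subcategory $\X$ is \emph{covariantly finite} if every object $X$ has a left $\X$-approximation, that is, if $\Hom(X,-)$ is finitely generated on $\X$.

\begin{theorem}\label{thm:exact}
For a higher standardizable set $\Theta$, the following are equivalent.
\begin{enumerate}
\item $\Theta$ is realized by a derived standardly stratified algebra.
\item $\Theta$ satisfies {\rm(FP)}.
\item $\F^{\geq0}(\Theta)$ is covariantly finite in $\thick(\Theta)$.
\item $\Theta$ is bounded above and its leading modules are finitely generated.
\item Each $\Theta(i)$ has a standardizing triangle.
\end{enumerate}
The assignment $A\mapsto\Delta$ is a bijection from basic derived standardly stratified algebras to such sets.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(5): As $\Delta\in\D^{\leq0}(A)$, the triangles $K(i)\to P(i)\to\Delta(i)$ are standardizing. They lie in the triangulated subcategory generated by $\Delta$, so they come from $\thick(\Theta)$.

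(5)$\Rightarrow$(1), (3): Use Lemma \ref{lem:minimal}(2) and the first equality of \eqref{eq:IY}.

(2)$\Leftrightarrow$(3): The category $\F^{\geq0}(\Theta)$ is closed under cones, so it has weak cokernels. Finitely presented functors on it are therefore closed under kernels, cokernels and extensions. Hence the objects $X$ with $\Hom^{r}(X,-)$ finitely presented for all $r\in\ZZ$ form a thick subcategory. Under (2) it contains $\Theta$, since $\Hom^{r}(\Theta,-)$ is representable for $r\leq0$. This gives (3). Conversely, an approximation $X\to U$ and an approximation $Z\to U'$ of its cone give a presentation $\Hom(U',-)\to\Hom(U,-)\to\Hom(X,-)\to0$.

(3)$\Rightarrow$(4): Suppose that $X\in\thick(\Theta)$ satisfies $\Hom^{r}(X,\Theta(j))=0$ for $j<m$ and $r>0$. By \eqref{eq:order}, a left $\F^{\geq1}(\Theta)$-approximation of $X$ factors through some $X\to U$ with $U\in\F^{\geq1}(\Theta(\geq m))$, and the latter is again an approximation. Taking $X=\Theta(i)$ and $m=i+1$, we find by descending induction on $i$ that $\Theta$ is bounded above.

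Now suppose also that $\Hom^{r}(X,\Theta(m))=0$ for $r>d$, where $d>0$. By \eqref{eq:order}, there is a morphism $U\to U_{1}$ with $U_{1}\in\thick(\Theta(m))$ and cocone in $\thick(\Theta(>m))$. By (S3), all morphisms $X\to\Theta(m)[d]$ factor through $X\to U_{1}$. By \eqref{eq:IY} and the vanishing for $r>d$, this morphism factors through some $X\to U_{2}$ with $U_{2}\in\F^{\leq d}(\Theta(m))$. Choose $U_{2}\to U_{3}$ with $U_{3}\in\add\Theta(m)[d]$ and cocone in $\F^{\leq d-1}(\Theta(m))$. By (S2), all morphisms $X\to\Theta(m)[d]$ factor through $X\to U_{3}$. So the leading module is finitely generated.

(4)$\Rightarrow$(5) is Lemma \ref{lem:construct}.

Finally, send $\Theta$ to the algebra of Lemma \ref{lem:minimal}(2). The equivalence $F$ comes from a dg functor, so the derived standard modules of this algebra recover $\Theta$. If we start from a basic derived standardly stratified algebra, then the uniqueness in that lemma recovers its family $\PP$, and hence the algebra.
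\end{proof}

\begin{corollary}\label{cor:noeth}
Let $\Theta$ be a higher standardizable set such that each $\Hom^{r}(\Theta(i),\Theta(j))$ is a noetherian left $\End(\Theta(j))$-module. Then {\rm(FP)} holds if and only if $\Theta$ is bounded above. In particular, basic locally finite derived standardly stratified algebras correspond bijectively to higher standardizable sets which are Hom-finite and bounded above.
\end{corollary}
\begin{proof}
By d\'evissage, all leading modules are noetherian. Since $\thick(P)=\thick(\Theta)$, the algebra $\REnd(P)$ is locally finite exactly when $\Theta$ is Hom-finite.
\end{proof}

In general, no criterion involving only the individual Hom spaces can replace (FP).

\begin{example}
Let $V$ be an infinite-dimensional vector space. Consider exceptional triples with endomorphism algebras $\kk$ and
\[
\Hom^{*}(\Theta(1),\Theta(2))=\kk[-1],\quad\Hom^{*}(\Theta(2),\Theta(3))=V,\quad\Hom^{*}(\Theta(1),\Theta(3))=V[-1].
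\]
Composition may be any linear map $V\to V$. Let $X$ be the cocone of a nonzero morphism $\Theta(1)\to\Theta(2)[1]$. If composition is bijective, then $X$, $\Theta(2)$, $\Theta(3)$ give standardizing triangles. If it is zero, then $\Hom^{1}(X,\Theta(3))\cong V$ is a leading module, and (FP) fails.
\end{example}

\section{Standardization with unbounded extensions}

In this section, we treat families which are bounded below and prove Theorem \ref{intro:exc}.

\subsection{Completion and Koszul duality}\label{ss:completion}

Let $S$ be a finite family in $\T$. Let $\hT$ be the opposite of the derived category of left dg $\REnd(S)$-modules. We embed $\thick(S)$ in $\hT$ by $\RHom(-,S)$. The cohomology of the dg module underlying $X\in\hT$ is $\Hom^{*}(X,S)$, so $\Hom^{*}(-,S)$ detects isomorphisms. The category $\hT$ has products. For $Y\in\thick(S)$, the functor $\Hom(-,Y)$ turns products into direct sums and homotopy limits of towers into colimits.

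A dg module over a connective dg algebra $A$ is \emph{pseudo-coherent} if, for every $s$, it receives a morphism from a perfect module with cone in $\D^{\leq-s}(A)$. Such modules form a triangulated subcategory, and their top cohomology is finitely presented over $H^{0}(A)$.

\begin{lemma}\label{lem:ff}
Let $P\in\hT$ be presilting, $A:=\REnd(P)$ and $F:=\RHom(P,-)$. Suppose that there are an integer $c$ and triangles $X_{s+1}\to P_{s}\to X_{s}\to X_{s+1}[1]$ for $s\geq0$, with $X_{0}=S$ and $P_{s}\in\add P$, such that
\[
\Hom^{r}(P,X_{s})=0\quad(r>0),\qquad\Hom^{r}(P\oplus X_{s},S)=0\quad(r<-c).
\]
Then $F\colon\thick(S)\to\D(A)$ is fully faithful, and $FS$ is pseudo-coherent with bounded cohomology.
\end{lemma}
\begin{proof}
We have triangles $C_{s}\to S\to X_{s}[s]\to C_{s}[1]$ with $C_{s}\in\thick(P)$ and $FX_{s}[s]\in\D^{\leq-s}(A)$. Thus $FS$ is pseudo-coherent. Its cohomology lies in degrees $[-c,0]$. For fixed $r$ and large $s$, both $\Hom^{r}(X_{s}[s],S)$ and $\Hom^{r}(FX_{s}[s],FS)$ vanish. By d\'evissage, $F$ is bijective on $\Hom^{*}(C_{s},S)$. It is therefore bijective on $\Hom^{*}(S,S)$.
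\end{proof}

The next proposition is a form of Koszul duality, due in substance to Keller--Nicol\'as \cite{KN13} and Fushimi \cite{Fu24}. We derive the version we need from the following result of \cite{KN13}, translated to $\hT$. Suppose that $\End(S)$ is semisimple and $\Hom^{r}(S,S)=0$ for $r<0$. Then:
\begin{enumerate}
\item[(KN1)] $\Hom(W,X)=0$ if $\Hom^{r}(W,S)=0$ for $r>0$ and $\Hom^{r}(X,S)=0$ for $r\leq0$.
\item[(KN2)] There are morphisms $G(i)\to S(i)$ inducing bijections on $\Hom(-,S)$, such that $\Hom^{r}(G(i),S)=0$ for $r\neq0$.
\end{enumerate}

\begin{proposition}\label{prop:koszul}
The following statements hold.
\begin{enumerate}
\item Let $S$ be Hom-finite, with $\Hom^{r}(S,S)=0$ for $r<0$, with $\Hom(S(i),S(j))=0$ for $i\neq j$, and with each $\End(S(i))$ a division algebra. Assume that $\F(S)=(\add S)^{*\ell}$ for some $\ell$. Then $\Gamma:=\REnd(G)$ is basic, connective and locally finite, and $\RHom(G,-)\colon\thick(S)\to\D_{\fd}(\Gamma)$ is an equivalence sending the $S(i)$ to the simple modules.
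\item Let $\Gamma'$ be basic, connective and locally finite, with simple modules $S(i)$. Then $h:=\RHom(-,S)\colon\per\Gamma'\to\hT$ is fully faithful and sends the $i$-th summand of $\Gamma'$ to $G(i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\X$ consist of the $X\in\hT$ for which $\Hom^{r}(X,S)$ is finite-dimensional for all $r$ and zero for $r<0$. It contains $G$ and $S$, and $\Hom^{r}(G,\X)=0$ for $r>0$ by (KN1).

Given $X\in\X$, choose $X\to S'$ with $S'\in\add S$ inducing a bijection on $\Hom(-,S)$. Its cocone lies in $\X$. Hence the morphism $G'\to S'$ with $G'\in\add G$ given by (KN2) lifts to
\begin{equation}\label{eq:lift}
G'\to X.
\end{equation}
This lift also induces a bijection on $\Hom(-,S)$, so its cocone lies in $\X$. Iterating, we see that Lemma \ref{lem:ff} applies to $P=G$.

By (KN2), the morphism $G\to S$ induces a ring homomorphism $H^{0}(\Gamma)\to\End(S)$. It is onto because the cocone of $G\to S$ lies in $\X$. It reflects invertibility because $\Hom^{*}(-,S)$ detects isomorphisms. So its kernel is the radical $J$, the algebra $\Gamma$ is basic, and $\RHom(G,S)\cong H^{0}(\Gamma)/J$. Consequently the essential image of $\thick(S)$ is $\D_{\fd}(\Gamma)$, and all objects of $\D_{\fd}(\Gamma)$ are pseudo-coherent.

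If $H^{0}(\Gamma)/J^{m}$ is finite-dimensional, it is thus finitely presented. Then $J^{m}$ is finitely generated, and $H^{0}(\Gamma)/J^{m+1}$ is finite-dimensional. By induction this holds for all $m$. By assumption, $J^{\ell}$ kills all finite-dimensional modules. Hence $J^{\ell}=J^{\ell+1}$, and $J^{\ell}=0$ by Nakayama's lemma. So $H^{0}(\Gamma)$ is finite-dimensional. If $\tau_{\geq-s}\Gamma\in\D_{\fd}(\Gamma)$, then $\tau_{<-s}\Gamma$ is pseudo-coherent, so $H^{-s-1}(\Gamma)$ is finite-dimensional. By induction, $\Gamma$ is locally finite.

(2) By d\'evissage, $h$ is bijective on $\Hom^{*}(\Gamma',X)$ for $X\in\thick(S)$, for instance for $X=\tau_{\geq-s}\Gamma'$. For $r\geq-s$, we have $\Hom^{r}(\Gamma',\tau_{<-s}\Gamma')=0$, and $\Hom^{r}(h\Gamma',h\tau_{<-s}\Gamma')=0$ by (KN1). Letting $s$ grow proves full faithfulness. If $X$ is the image of the $i$-th summand, then \eqref{eq:lift} is an isomorphism $G(i)\to X$.
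\end{proof}

\subsection{Quasi-exceptional sequences}

We add a finiteness condition to a notion of Bezrukavnikov \cite{Be03}.

\begin{definition}
A family $\Theta$ with (S3) is a \emph{quasi-exceptional sequence of finite type} if, for each $i$, the algebra $\End(\Theta(i))$ is a division algebra, $\Hom^{r}(\Theta(i),\Theta(i))=0$ for $r<0$, and $\F(\Theta(i))=(\add\Theta(i))^{*\ell}$ for some $\ell$.
\end{definition}

The last condition holds when $\Hom^{1}(\Theta(i),\Theta(i))=0$. No condition is placed on higher self-extensions.

Let $A$ be basic, connective and locally finite, and let $L(i)$ be the simple top of $H^{0}(P(i))$. We call
\[
\pD(i):=\lambda_{Q_{i-1}}L(i)
\]
the \emph{derived proper standard module}. It corresponds to the simple module at $i$ under $\Loc(Q_{i-1})\simeq\D(\REnd(Q_{i-1}))$. We shall repeatedly use the following observation.
\begin{enumerate}
\item[(N)] If $X\in\D(A)$ is nonzero with cohomology bounded above, then $\Hom^{*}(X,L)\neq0$ for some composition factor $L$ of $H^{*}(X)$.
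\end{enumerate}
Indeed, the top cohomology of $X$ has a simple quotient, as $H^{0}(A)$ is finite-dimensional.

\begin{theorem}\label{thm:quasi}
The assignment $A\mapsto\pD$ is a bijection between
\begin{enumerate}
\item[(a)] basic locally finite dg algebras $A$ such that $A^{\op}$ is derived standardly stratified;
\item[(b)] quasi-exceptional sequences of finite type which are Hom-finite and bounded below.
\end{enumerate}
Moreover, $\thick(\pD)=\D_{\fd}(A)$ for every $A$ in {\rm(a)}.
\end{theorem}
\begin{proof}
\emph{The map is well defined.} Let $A$ be as in (a). Dualizing the triangles which define the derived standard modules of $A^{\op}$, we obtain triangles
\begin{equation}\label{eq:Xi}
\Xi(i)\to P(i)\to C(i)\to\Xi(i)[1],\qquad C(i)\in\thick(Q_{i}),\quad\Hom^{*}(\Xi(i),Q_{i})=0,
\end{equation}
in $\per A$. If $i<j$, then $\Hom^{*}(\Xi(i),\pD(j))=0$, because $\Xi(i)$ is compact and $\pD(j)\in\Loc(Q_{i})$. If $i\geq j$, then this space is isomorphic to $\Hom^{*}(P(i),L(j))$. Using the dual of \eqref{eq:surj}, we conclude that
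\begin{equation}\label{eq:dual}
\Hom^{*}(\Xi(i),\pD(j))\ \text{is zero for $i\neq j$, and a simple $\End(\Xi(i))$-module in degree $0$ for $i=j$.}
\end{equation}
Since $\thick(\Xi)=\per A$, it follows that $\pD\in\D_{\fd}(A)$. Finite-dimensional modules over a locally finite connective dg algebra are pseudo-coherent, so $\pD$ is Hom-finite and bounded below.

Condition (S3) holds since $\pD(i)\in\Loc(Q_{j})$ for $i>j$, while $\Hom^{*}(Q_{j},\pD(j))=0$. The remaining conditions in (b) hold because $\pD(i)$ corresponds to a simple module over the locally finite connective dg algebra $\REnd(Q_{i-1})$.

If $X\in\D_{\fd}(A)$ and $\Hom^{*}(Q_{i},X)=0$, then $\lambda_{Q_{i-1}}X\in\thick(\pD(i))$. Hence $\pi_{Q_{i-1}}X\in\D_{\fd}(A)$, and induction on $i$ gives $X\in\thick(\pD)$. The case $i=n$ is the last assertion of the theorem.

\emph{Surjectivity.} Let $\Theta$ be as in (b). As it is bounded below, we can choose $d_{1}\gg\dots\gg d_{n}$ so that $S(i):=\Theta(i)[d_{i}]$ satisfies $\Hom^{r}(S(i),S(j))=0$ for $i\neq j$ and $r\leq1$. Every object of $\F(S)$ is then a direct sum of objects of the $\F(S(i))$. By Proposition \ref{prop:koszul}(1), we may assume that the $S(i)$ are the simple modules over a basic locally finite connective dg algebra $\Gamma=\bigoplus_{i}G(i)$. We claim that
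\begin{equation}\label{eq:claim}
S(i)\in\Loc(G(\geq i))\quad\text{and}\quad\Hom^{*}(G(<i),G(i))=0.
\end{equation}

For the first assertion, put $X:=\pi_{G(\geq i)}S(i)$. Its composition factors are among the $S(l)$ with $l<i$. For such $l$, the functor $\Hom^{*}(-,S(l))$ kills $S(i)$ and $\Loc(G(\geq i))$, and hence $X$. So $X=0$ by (N).

For the second, put $Y:=\pi_{G(<i)}G(i)$ and $Z:=\lambda_{G(<i)}G(i)$. Each truncation $\tau_{\geq-s}Y$ is a finite extension of shifted direct sums of modules $S(j)$ with $j\geq i$. Thus for $l<i$, (S3) gives $\Hom^{*}(Y,S(l))=0$, and hence $\Hom^{*}(Z,S(l))=0$. The latter also holds for $l\geq i$, as $Z\in\Loc(G(<i))$. So $Z=0$ by (N), which proves \eqref{eq:claim}.

Put $\Xi(i):=G(i)[-d_{i}]$. By \eqref{eq:claim}, this is a higher standardizable set in $(\per\Gamma)^{\op}$. It is Hom-finite and bounded above. Corollary \ref{cor:noeth}, applied in the opposite category, yields triangles \eqref{eq:Xi} in $\per\Gamma$ such that $A:=\REnd(P)$ belongs to (a) and $\thick(Q_{i})=\thick(G(>i))$ for $0\leq i\leq n$. We identify $\D(\Gamma)$ with $\D(A)$ by $\RHom(P,-)$. Then $\Theta(i)\in\Loc(Q_{i-1})$ by \eqref{eq:claim}. Moreover $\Hom^{*}(Q_{i},\Theta(i))=0$, and
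\[
\Hom^{*}(P(i),\Theta(i))\cong\Hom^{*}(\Xi(i),\Theta(i))\cong\Hom^{*}(G(i),S(i))
\]
is a simple $\End(P(i))$-module in degree zero. Therefore $\Theta(i)\cong\pD(i)$.

\emph{Injectivity.} Let $A$ be as in (a), with $\Xi$ as in \eqref{eq:Xi}. For $d_{1}\gg\dots\gg d_{n}$, the object $\bigoplus_{i}\Xi(i)[d_{i}]$ is presilting and generates $\per A$. Its dg endomorphism algebra $\Gamma'$ is basic, connective and locally finite. By \eqref{eq:dual}, the objects $S(i):=\pD(i)[d_{i}]$ correspond to the simple $\Gamma'$-modules. Proposition \ref{prop:koszul}(2) identifies the family $\Xi$ with $(G(i)[-d_{i}])_{i}$, which is constructed from $\pD$ and the $d_{i}$ alone. For two given algebras we can use the same $d_{i}$. So $\pD$ determines the derived standard modules of $A^{\op}$, and these determine $A^{\op}$ by Theorem \ref{thm:exact}.
\end{proof}

\begin{corollary}\label{cor:exc}
In Theorem \ref{thm:quasi}, the sequence $\pD$ is exceptional if and only if $A^{\op}$ is derived quasi-hereditary. In this case $\pD(i)\cong\Delta(i)$ for all $i$. Consequently Theorem \ref{intro:exc} holds.
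\end{corollary}
\begin{proof}
The objects $\Xi(i)$ and $\Delta(i)$ become isomorphic in $\D(A)/\Loc(Q_{i})$, and they are left and right orthogonal to $\Loc(Q_{i})$, respectively. So their graded endomorphism algebras agree. It remains to show that $\Delta(i)\cong\pD(i)$ if one of these two objects is exceptional.

We work over $\REnd(Q_{i-1})$, where $\pD(i)$ is simple. The cohomology of $\Delta(i)$ is then $\Hom^{*}(P(i),\Delta(i))\cong\Hom^{*}(\Delta(i),\Delta(i))$, and its only composition factor is $\pD(i)$. If $\Delta(i)$ is exceptional, this cohomology is a simple module in degree zero, and we are done. In any case, $\Hom^{*}(\Delta(i),\pD(i))\cong\Hom^{*}(P(i),\pD(i))$ lies in degree zero and has dimension one over $\End(\pD(i))$. If $\pD(i)$ is exceptional, a nonzero morphism $\Delta(i)\to\pD(i)$ thus induces a bijection on $\Hom^{*}(-,\pD(i))$. Its cone vanishes by (N).
\end{proof}

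\begin{example}\label{ex:simples}
Take the radical square zero algebra of the quiver $1\to2\to3$ with a loop added at $2$. The simple modules at $1$ and $3$ form an exceptional pair, with a one-dimensional extension group in each degree $r\geq2$. So (HF) and (FP) both fail. The algebra $A$ of Corollary \ref{cor:exc} is the path algebra, with zero differential, of the graded quiver with two vertices and parallel arrows of degrees $-1,-2,-3,\dots$.
\end{example}

\section{Standardization in arbitrary dimension}

In this section, we prove Theorems \ref{intro:summand} and \ref{intro:sharp}.

\subsection{Realization up to direct summands}

Each of the two boundedness conditions has an exact meaning. The use of a large power below is modelled on good tilting modules \cite{Ba10}, and the tower is the small object argument for co-$t$-structures \cite{Pa10}.

\begin{theorem}\label{thm:summand}
Let $\Theta$ satisfy {\rm(S2)} and {\rm(S3)}. Consider connective dg algebras $A$ with a family $\PP$, and fully faithful triangle functors $F\colon\thick(\Theta)\to\D(A)$ such that $F\Theta(i)$ is a direct summand of $\Delta(i)$ for each $i$.
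\begin{enumerate}
\item Such data exist with all $\Delta(i)$ perfect if and only if $\Theta$ is bounded above.
\item Such data exist with $H^{*}(F\Theta)$ bounded if and only if $\Theta$ is bounded below.
\end{enumerate}
\end{theorem}
\begin{proof}
Over a connective dg algebra, a finite family of perfect modules is bounded above, and a finite family with bounded cohomology is bounded below. This proves necessity. For sufficiency, we work in the category $\hT$ of Subsection \ref{ss:completion} with $S=\Theta$.

(1) Let $\kappa\geq\dim\Hom^{*}(\Theta,\Theta)$ be an infinite cardinal, and let $\Theta'(i)$ be the product of $\kappa$ copies of $\Theta(i)$. Then
\[
\Hom^{r}(\Theta'(i),\Theta'(j))\cong\prod_{\kappa}\bigoplus_{\kappa}\Hom^{r}(\Theta(i),\Theta(j)),
\]
so $\Theta'$ satisfies (S2) and (S3) and is bounded above. For $X\in\thick(\Theta')$, we have $\dim\Hom^{d}(X,\Theta(m))\leq\kappa$. Any morphism $X\to\Theta'(m)[d]$ whose components span this space generates $\Hom^{d}(X,\Theta'(m))$ over $\End(\Theta'(m))$. Hence all leading modules of $\Theta'$ are cyclic. Now apply Lemmas \ref{lem:construct} and \ref{lem:minimal}(1) to $\Theta'$.

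(2) Choose $c$ with $\Hom^{r}(\Theta,\Theta)=0$ for $r<-c$. Let $\W$ consist of the $W\in\hT$ with $\Hom^{r}(W,\Theta)=0$ for $r>0$. For $1\leq i\leq n+1$, let $\X_{i}$ consist of the $X\in\hT$ satisfying
\[
\Hom^{r}(\W,X)=0\ \ (r>0),\qquad\Hom^{r}(X,\Theta)=0\ \ (r<-c),\qquad\Hom^{*}(X,\Theta(<i))=0.
\]
These classes are closed under products and extensions. Moreover $\X_{i}$ contains $\Theta(j)[s]$ for $j\geq i$ and $s\geq0$, and $\X_{n+1}=0$.

We claim that if $\Hom^{r}(Y,\Theta(<i))=0$ for $r>0$, then there is a morphism $W\to Y$ with $W\in\W$ and cocone in $\X_{i}$. Put $Y_{0}:=Y$ and form triangles
\[
\Pi_{t}\to Y_{t+1}\to Y_{t}\to\Pi_{t}[1],
\]
where the last morphism maps to a product and has as its components all morphisms $Y_{t}\to\Theta(j)[r]$ with $j\geq i$ and $r>0$. Thus $\Pi_{t}\in\X_{i}$. Let $W$ be the homotopy limit of the $Y_{t}$. The morphisms $Y_{t+1}\to Y_{t}$ induce
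\begin{itemize}
\item bijections on $\Hom^{*}(-,\Theta(<i))$;
\item bijections on $\Hom^{r}(-,\Theta)$ for $r<-c$, and injections for $r=-c$;
\item for $W'\in\W$, bijections on $\Hom^{r}(W',-)$ for $r>0$, and surjections for $r=0$.
\end{itemize}
The morphism $W\to Y$ inherits the first two properties by passing to colimits, and the third by the Milnor sequence. Hence its cocone lies in $\X_{i}$. For $j\geq i$ and $r>0$, the transition maps on $\Hom^{r}(Y_{t},\Theta(j))$ are zero. Together with the first property, this gives $W\in\W$ and proves the claim.

Starting from $X_{0}(i):=\Theta(i)$, we apply the claim repeatedly with index $i+1$. This gives triangles
\[
X_{s+1}(i)\to W_{s}(i)\to X_{s}(i)\to X_{s+1}(i)[1]
\]
with $W_{s}(i)\in\W$. Here $W_{0}(i)\in\X_{i}$, and $X_{s}(i),W_{s}(i)\in\X_{i+1}$ for $s\geq1$. Put
\[
P(1):=W_{0}(1),\qquad P(i):=W_{0}(i)\oplus\prod_{s\geq1}W_{s}(i-1)\quad(i>1).
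\]
Then $P(i)\in\W\cap\X_{i}$, so $P$ is presilting, and every $W_{s}(i)$ lies in $\add P$. Let $A:=\REnd(P)$ and $F:=\RHom(P,-)$, and take the family $(FP(i))_{i}$. By Lemma \ref{lem:ff}, the functor $F$ is fully faithful on $\thick(\Theta)$, and $H^{*}(F\Theta)$ is bounded.

Write $\pi:=\pi_{Q_{i}}$. As $FW_{s}(i)\in\add Q_{i}$ for $s\geq1$, we have $\pi FX_{1}(i)\cong\pi FX_{s+1}(i)[s]\in\D^{\leq-s}(A)$ for all $s$. So $\pi FX_{1}(i)=0$. Also $\Hom^{*}(P(j),\Theta(i))=0$ for $j>i$. Hence $F\Theta(i)\cong\pi F\Theta(i)\cong\pi FW_{0}(i)$, which is a summand of $\pi FP(i)=\Delta(i)$.
\end{proof}

\subsection{Three obstructions}

In each example, we specify a graded category and give it the zero differential. The family $\Theta$ consists of the representable modules in its perfect derived category.

The first obstruction adapts the argument that two phantom maps compose to zero \cite{CS98}.

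\begin{example}\label{ex:phantom}
Take the graded quiver with vertices $1,\dots,5$ and, for each $s\geq0$, arrows
\[
1\xrightarrow{a_{s}}2\xrightarrow{b_{s}}3\xrightarrow{a'_{s}}4\xrightarrow{b'_{s}}5,\qquad|a_{s}|=-|b_{s}|=4^{s},\quad|a'_{s}|=-|b'_{s}|=2\cdot4^{s}.
\]
Put $f:=b_{0}\circ a_{0}$ and $f':=b'_{0}\circ a'_{0}$, and impose the relations $b_{s}\circ a_{t}=\delta_{st}f$ and $b'_{s}\circ a'_{t}=\delta_{st}f'$. For $i<3<j$ we have $\Hom^{*}(i,j)=\Hom^{*}(3,j)\otimes\Hom^{*}(i,3)$. In particular $f'\circ f\neq0$. The exceptional sequence $\Theta$ is Hom-finite, since $2\cdot4^{t}-4^{s}$ takes each value only finitely often.

Let $A$ be connective and let $F\colon\thick(\Theta)\to\D(A)$ be a triangle functor with $F\Theta\in\D^{\leq0}(A)$. For every $s$, both $Ff$ and $Ff'$ factor through objects of $\D^{\leq-s}(A)$. So they kill all morphisms from finite extensions of shifted free modules. Write $F\Theta(1)$ as the homotopy colimit of a sequence of such extensions $C_{t}$. Then $Ff$ vanishes on $\bigoplus_{t}C_{t}$, so it factors through $\bigoplus_{t}C_{t}[1]$. It follows that $Ff'\circ Ff=0$, and $F$ is not faithful. As derived standard modules lie in $\D^{\leq0}(A)$, this proves Theorem \ref{intro:sharp}(1).
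\end{example}

\begin{example}\label{ex:countable}
Let $\Theta$ be an exceptional pair with endomorphism algebras $\kk$, such that $\Hom^{*}(\Theta(1),\Theta(2))$ lies in degree $2$ and has countably infinite dimension. Suppose that $A$ realizes $\Theta$. Then $P(2)=\Delta(2)$, so $K(1)\cong M\otimes_{\kk}P(2)$ for a complex $M$ of vector spaces. Since $A$ is connective,
\[
\Hom^{2}(\Delta(1),P(2))\cong\Hom^{1}(K(1),P(2))\cong\Hom_{\kk}(H^{-1}(M),\kk).
\]
No dual space has countably infinite dimension. This proves Theorem \ref{intro:sharp}(2).
\end{example}

The last obstruction comes from the compactness of $P(1)$.

\begin{example}\label{ex:pair}
Let the graded endomorphism algebras of $\Theta(1)$ and $\Theta(2)$ be $E=\kk[a]/(a^{3})$ with $|a|=-3$, and $B=\kk[x,y]/(x,y)^{2}$ in degree zero. Let $\Hom^{*}(\Theta(2),\Theta(1))=0$ and
\[
\Hom^{*}(\Theta(1),\Theta(2))=V:=\bigoplus_{m\geq0}E[-9m],
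\]
where $x$ and $y$ act as zero. So $V^{r}=\kk$ if $r\geq-6$ is divisible by $3$, and $V^{r}=0$ otherwise. This higher standardizable pair is Hom-finite and bounded below.

Suppose that $A$ realizes it. Then $\Loc(P(2))\simeq\D(B)$. Let $R\in\D^{\leq0}(A)$ correspond to the simple $B$-module, and put $U^{r}:=\Hom^{r}(\Delta(1),R)$. The triangle $R^{\oplus2}\to P(2)\to R\to R^{\oplus2}[1]$ gives exact sequences
\begin{equation}\label{eq:les}
(U^{r})^{\oplus2}\to V^{r}\to U^{r}\xrightarrow{\partial}(U^{r+1})^{\oplus2}\to V^{r+1},
\end{equation}
whose maps commute up to sign with precomposition by $a$. Put $I^{r}:=U^{r}a\subseteq U^{r-3}$.

We first show that $I^{1}$ is finite-dimensional. As $\Hom^{1}(P(1),R)=0$, each element of $U^{1}$ factors through $\Delta(1)\to K(1)[1]$. The composite
\[
P(1)\to\Delta(1)\xrightarrow{a}\Delta(1)[-3]\to K(1)[-2]
\]
has compact source and target in $\Loc(P(2))$, so it factors through some $C\in\thick(P(2))$ \cite[Lemma 2.3]{Ne92}. Hence the image of $I^{1}$ in $\Hom^{-2}(P(1),R)$ lies in the image of the finite-dimensional space $\Hom^{-2}(C,R)$. The map $U^{-2}\to\Hom^{-2}(P(1),R)$ is injective, because $K(1)$ corresponds to an object of $\D^{\leq0}(B)$ and so $\Hom^{-3}(K(1),R)=0$. Thus $\dim I^{1}<\infty$.

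Now $\partial$ induces maps $I^{r}\to(I^{r+1})^{\oplus2}$. By \eqref{eq:les}, the kernel has dimension at most $\dim V^{r-3}$, and the cokernel has dimension at most $\dim V^{r+1}$. Therefore
\[
2\dim I^{r+1}\leq\dim I^{r}+1\ \text{ for all }r,\qquad\dim I^{r}=2\dim I^{r+1}\ \text{ for }r\equiv1\pmod 3.
\]
The inequality gives $\dim I^{r}\leq1$ for large $r$. The equality then gives $I^{r}=0$ for some $r$, and the inequality gives the same for all larger $r$. So $a$ kills $U^{r}$ for large $r$. By \eqref{eq:les}, $a^{2}$ kills $V^{r}$ for large $r$. But $a^{2}\colon V^{9m}\to V^{9m-6}$ is nonzero for all $m\geq0$. This contradiction proves Theorem \ref{intro:sharp}(3).
\end{example}

\begin{thebibliography}{MPV11}
\bibitem[AT24]{AT24} T.~Adachi, M.~Tsukamoto, \emph{Mixed standardization and Ringel duality}, arXiv:2202.06057.
\bibitem[AT26]{AT26} T.~Adachi, M.~Tsukamoto, \emph{Dlab--Ringel standardization in algebraic triangulated categories}, arXiv:2611.11434.
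\bibitem[Ba10]{Ba10} S.~Bazzoni, \emph{Equivalences induced by infinitely generated tilting modules}, Proc. Amer. Math. Soc. \textbf{138} (2010).
\bibitem[Be03]{Be03} R.~Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory \textbf{7} (2003).
\bibitem[CC26]{CC26} R.~Casals, M.~Christ, \emph{Categorical Lusztig cycles and weave schobers}, arXiv:2605.22440.
\bibitem[CS98]{CS98} J.~D.~Christensen, N.~P.~Strickland, \emph{Phantom maps and homology theories}, Topology \textbf{37} (1998).
\bibitem[DR92]{DR92} V.~Dlab, C.~M.~Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. \textbf{168} (1992).
\bibitem[ES03]{ES03} K.~Erdmann, C.~S\'aenz, \emph{On standardly stratified algebras}, Comm. Algebra \textbf{31} (2003).
\bibitem[Fu24]{Fu24} R.~Fushimi, \emph{Contravariant Koszul duality between non-positive and positive dg algebras}, preprint (2024).
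\bibitem[IY18]{IY18} O.~Iyama, D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018).
\bibitem[K94]{K94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).
\bibitem[KN13]{KN13} B.~Keller, P.~Nicol\'as, \emph{Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013).
\bibitem[MPV11]{MPV11} O.~Mendoza, M.~I.~Platzeck, M.~Verdecchia, \emph{$\mathcal{C}$-filtered modules and proper costratifying systems}, J. Algebra \textbf{348} (2011).
\bibitem[Ne92]{Ne92} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).
\bibitem[Pa10]{Pa10} D.~Pauksztello, \emph{A note on compactly generated co-t-structures}, arXiv:1006.5347.
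\bibitem[SZ18]{SZ18} M.~Saor\'in, A.~Zvonareva, \emph{Lifting of recollements and gluing of partial silting sets}, arXiv:1809.03243.
\bibitem[Ta21]{Ta21} A.~Tattar, \emph{Right triangulated categories: as extriangulated categories, aisles and co-aisles}, arXiv:2106.09107.
\end{thebibliography}

\end{document}
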